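\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Compressible miscible displacement]{Global Regularity for Compressible Miscible Displacement\\ in Porous Media via De Giorgi Methods}
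\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Douglas--Roberts equations for a mixture of compressible fluids in a porous medium. The dimension and the number of components are arbitrary, the compressibilities may differ, and the viscosity may depend on the composition. For the mass-conserving system we show that every bounded weak solution is H\"older continuous, even in a discontinuous medium. The proof is a De Giorgi iteration for a renormalized pressure equation. We deduce that regular data of any size generate a global regular solution, which is unique among weak solutions. For the slightly compressible approximation used in computations, we obtain regular solutions for large data when the molecular diffusivity lies below a threshold which depends on the data only through the range of the pressure.
\end{abstract}

\maketitle
\tableofcontents

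\section{Introduction}

This paper deals with the flow of several miscible compressible fluids through a porous medium, a basic model of reservoir engineering. The pressure drives the flow by Darcy's law, the flow transports the components, and the composition determines both the viscosity and the compressibility of the mixture. The last effect has no counterpart in the incompressible theory. It places an unknown coefficient in front of the time derivative of the pressure, and it brings second derivatives of the pressure into the equations for the concentrations.

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded Lipschitz domain with outer normal $\nu$. The unknowns are the pressure $p$ and the volume fractions $c=(c_1,\dots,c_n)$, which lie in the simplex $\Sigma=\{c_i\ge0,\ \sum_ic_i=1\}$. Following Douglas and Roberts \cite{DR}, we write the conservation of mass of each component as
\begin{equation}\label{sys}
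\phi\,\partial_t\big(\rho_i(p)c_i\big)+\dv\big(\rho_i(p)j_i\big)=\rho_i(p)s_i,
\qquad j_i=c_iu-D\nabla c_i,\qquad u=-A\nabla p,
\end{equation}
for $i=1,\dots,n$, and we impose
\begin{equation}\label{ibc}
j_i\cdot\nu=0\ \text{ on }\partial\Omega,\qquad (p,c)(0,\cdot)=(p_0,c_0).
\end{equation}
The coefficients are as follows, with a fixed constant $\Lambda\ge1$.
\begin{itemize}[leftmargin=*]
\item \textbf{Equations of state.} The densities $\rho_i$ of the pure fluids are smooth positive functions on an open interval $I$, with positive compressibilities $z_i=\rho_i'/\rho_i$. We set
\[
m_i=\rho_i(p)c_i,\qquad Z=\sum_iz_i(p)c_i,\qquad \underline z=\min_iz_i .
\]
In \cite{DR} the $z_i$ are constants and $I=\RR$. Ideal gases have $z_i=1/p$ and $I=(0,\infty)$.
\item \textbf{Porosity, mobility and diffusion.} The function $\phi(x)$ and the symmetric matrices $A(t,x)$, $D(t,x)$ are measurable, and for some $\varepsilon\in(0,1]$
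\begin{equation}\label{ell}
\Lambda^{-1}\le\phi\le\Lambda,\qquad \Lambda^{-1}\mathbb I\le A\le\Lambda\mathbb I,\qquad \varepsilon\Lambda^{-1}\mathbb I\le D\le\varepsilon\Lambda\mathbb I .
\end{equation}
Within these bounds $A$ and $D$ may depend on the solution in any way.
\item \textbf{Wells.} The sources are $s_i=\hat c_iq^I-c_iq^P$, with given measurable functions $0\le q^I,q^P\le\Lambda$ and $\hat c\in\Sigma$ on $(0,\infty)\times\Omega$. We put $q_*=\|q^I-q^P\|_\infty$ and $\phi_*=\inf\phi$.
\end{itemize}

Division of \eqref{sys} by $\rho_i$ gives
\begin{equation}\label{sys2}
\phi\,\partial_tc_i+\phi z_ic_i\,\partial_tp+\dv j_i+z_i\,j_i\cdot\nabla p=s_i .
\end{equation}
For their computations Douglas and Roberts neglect the last term on the left. This yields the \emph{slightly compressible system}
\begin{equation}\label{sc}
\begin{aligned}
\phi Z\,\partial_tp+\dv u&=q^I-q^P,\\
\phi\,\partial_tc_i+\phi(z_i-Z)c_i\,\partial_tp+u\cdot\nabla c_i-\dv(D\nabla c_i)&=(\hat c_i-c_i)q^I .
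\end{aligned}
\end{equation}
It is the subject of a large numerical literature, whose error estimates presuppose a smooth solution; see \cite{DR} and the references in \cite{GY}. To our knowledge it has remained open, for both systems, whether smooth solutions with large data persist when $d\ge2$, the $z_i$ differ and the viscosity depends on $c$. We settle this question for \eqref{sys}, and we answer it for \eqref{sc} when the molecular diffusion is weak.

\begin{definition}[Weak solution]\label{def:weak}
A pair $(p,c)$ is a \emph{weak solution} of \eqref{sys}--\eqref{ibc} on $(0,T)\times\Omega$ if $p,c_i\in L^2(0,T;H^1(\Omega))$, if $(p,c)\in J\times\Sigma$ a.e.\ for some compact interval $J\subset I$, and if
\[
\int_0^T\!\!\int_\Omega\big(\phi\,m_i\,\partial_t\varphi+\rho_ij_i\cdot\nabla\varphi+\rho_is_i\varphi\big)\,dx\,dt=-\int_\Omega\phi\,\rho_i(p_0)c_{0,i}\,\varphi(0,\cdot)\,dx
\]
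for all $i$ and all $\varphi\in C^1_c([0,T)\times\overline\Omega)$.
\end{definition}

\begin{theorem}[H\"older regularity of weak solutions]\label{thm:holder}
Let $(p,c)$ be a weak solution and let $0<\tau<T$. There are $\alpha,\beta\in(0,1)$ such that
\[
\|p\|_{C^{\alpha/2,\alpha}([\tau,T]\times\overline\Omega)}\le C,\qquad
\|c\|_{C^{\beta/2,\beta}([\tau,T]\times\overline\Omega)}\le C' .
\]
The numbers $\alpha$ and $C$ depend only on $\Omega,n,\Lambda,J,\tau$ and the functions $\rho_i$. The numbers $\beta$ and $C'$ depend in addition on $\varepsilon$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:holder} does not follow from the linear theory. Chen and Safonov \cite{CS} showed that H\"older estimates fail for $Z\,\partial_tp=\dv(A\nabla p)$ when $Z$ and $A$ are merely bounded above and below. Bounded solutions of strongly coupled parabolic systems may also become discontinuous \cite{SJ}.
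\end{remark}

Our starting point is the recent work of Chaudhuri, Mucha, Piasecki and Yang \cite{CMPY} on the temperature of a compressible heat-conducting fluid. There the coefficient of the time derivative contains a density which is only bounded. Since that density obeys a continuity equation, it enters the renormalized energy inequalities as a mere weight. The quantitative De Giorgi method of Guerand \cite{Gu} tolerates such weights and gives H\"older continuity, and freezing the coefficients then gives full regularity.

We let the pressure take the role of the temperature, and $Z$ that of the heat capacity. The new difficulty is that $Z$ diffuses, so that its time derivative produces terms of the form $\nabla p\cdot\nabla c$ with large coefficients. We remove them by multiplying the $i$th mass balance by a primitive of $H'(p)/\rho_i(p)$, where $H$ is a truncation. They cancel in the sum because the diffusive fluxes carry no net volume. For $H(p)=p$ these multipliers are known from the energy estimate for compressible two-phase flow \cite{GaS}. Their existence for every $H$ reflects the fact that the isobars are hyperplanes in the variables $m_i$, as in Temple's conservation laws \cite{Te}. One term containing $\nabla c$ survives in the flux, and we control it by a second, weighted, energy inequality. A related combination of truncations and an entropy was used by Bothe \cite{Bo1} for isobaric ternary Maxwell--Stefan diffusion.

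The earlier theory of compressible miscible flow is largely one-dimensional; see Feng \cite{Fe1}, Amirat and Moussaoui \cite{AM}, Amirat, Hamdache and Ziani \cite{AHZ}, and Amirat and Shelukhin \cite{AS}. Choquet \cite{Ch} constructed weak solutions of a model of the type \eqref{sc}. For incompressible fluids we refer to \cite{Fe2,CE} and to the partial regularity theorem of Xu \cite{Xu}. Druet and J\"ungel \cite{DJ} obtained global classical solutions for Darcy mixtures without molecular diffusion, in a setting where the pressure solves a closed equation. For a ternary Darcy--Maxwell--Stefan model, Bothe \cite{Bo2} has recently constructed global classical solutions when the data have small mean oscillation or some species are dilute. For broad classes of cross-diffusion systems with an entropy, partial regularity is known \cite{BRZ}.

\medskip
In the second part of the paper we apply Theorem~\ref{thm:holder} to the closed model. We assume there that $\partial\Omega$ is smooth and that
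\begin{equation}\label{closure}
A=\frac{K(x)}{\mu(p,c)},\qquad D=\kappa(p,c)D_0(x),
\end{equation}
where $\mu,\kappa$ are smooth and positive on $I\times\RR^n$, and $K,D_0$ are symmetric, bounded and uniformly positive definite. To prevent the wells from driving the pressure out of $I$, we require that
\begin{equation}\label{ends}
q_*=0,\qquad\text{or}\qquad \underline z\ \text{ is integrable near neither endpoint of }I .
\end{equation}
Both examples above satisfy the second alternative. We fix $\ell>d+2$. The data are called \emph{regular} if $(p_0,c_0)\in W^{2-2/\ell}_\ell(\Omega)$ maps $\overline\Omega$ into $I\times\Sigma$ and $K\nabla p_0\cdot\nu=D_0\nabla c_{0,i}\cdot\nu=0$ on $\partial\Omega$.

\begin{theorem}[Global regular solution]\label{thm:global}
Assume \eqref{closure} and \eqref{ends}, with $\phi,K,D_0$ smooth on $\overline\Omega$. For all regular data, \eqref{sys}--\eqref{ibc} has a solution $(p,c):[0,\infty)\times\overline\Omega\to I\times\Sigma$ with
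\[
p,\ c_i\in W^{2,1}_\ell((0,T)\times\Omega)\qquad\text{for every }T>0 .
\]
Every weak solution with the same data coincides with it. If $q^I,q^P,\hat c$ are smooth, then it is smooth on $(0,\infty)\times\overline\Omega$.
\end{theorem}

\begin{coro}[Discontinuous media and data]\label{cor:rough}
Assume \eqref{closure} and \eqref{ends}, with $\phi,K,D_0$ only measurable. Let $(p_0,c_0)$ be measurable with values in a compact subset of $I\times\Sigma$. Then there is a global weak solution, and it is H\"older continuous for $t>0$. If $q^I=q^P=0$, every global weak solution converges to a constant, uniformly on $\Omega$ and exponentially in time.
\end{coro}

System \eqref{sc} does not conserve the masses, and the cancellation described above is lost. A further argument gives the following result.

\begin{theorem}[The slightly compressible system]\label{thm:sc}
Let the $z_i$ be positive constants. Let $A=K(x)/\mu(c)$ and $D=\varepsilon D_0(x)$ satisfy \eqref{ell}, with $\partial\Omega,\phi,K,D_0,\mu$ smooth. For every $\omega_*>0$ there is $\varepsilon_*>0$, depending only on $\omega_*,\Omega,n,\Lambda$ and the $z_i$, with the following property. If the data are regular, $T>0$, and
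\begin{equation}\label{small}
\omega:=\osc_\Omega p_0+\frac{2q_*T}{\phi_*\underline z}\le\omega_*,\qquad \varepsilon\omega^2\le\varepsilon_*,
\end{equation}
then \eqref{sc}, \eqref{ibc} has a unique solution in $W^{2,1}_\ell((0,T)\times\Omega)$ with $c\in\Sigma$.
\end{theorem}

\begin{remark}
Condition \eqref{small} restricts neither $c_0$ nor any derivative of the data, and it does not involve $T$ when $q_*=0$. We do not know whether it can be removed. Gravity and unbounded velocity-dependent dispersion are not treated in this paper.
\end{remark}

The proofs consist of the following steps.
\begin{itemize}[leftmargin=*]
\item[-] The renormalized equation bounds the pressure and places it in a De Giorgi class.
\item[-] The H\"older continuity of $p$ gives a Morrey bound for $\nabla p$. Each $m_i$ solves a scalar equation forced by $\nabla p$, and so it is H\"older continuous too.
\item[-] The principal part of the system is triangular. Scalar $L^\ell$ estimates and interpolation therefore exclude blow-up.
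\item[-] For \eqref{sc}, the first De Giorgi lemma is available only at scales where the solution already oscillates little. We combine it with the second lemma, applied at a larger scale, in a stopping argument.
\end{itemize}

\textbf{Plan of the paper.} Section~\ref{sec:bounds} contains the renormalized equation and the bounds for the pressure. Theorem~\ref{thm:holder} is proved in Section~\ref{sec:holder}, Theorem~\ref{thm:global} and Corollary~\ref{cor:rough} in Section~\ref{sec:global}, and Theorem~\ref{thm:sc} in Section~\ref{sec:sc}. Appendices~\ref{app:dg} and \ref{app:chain} prove the De Giorgi lemmas and the chain rule.

\section{Bounds for the pressure}\label{sec:bounds}

We fix a weak solution with $p\in J=[p_-,p_+]$. Unless we say otherwise, constants depend only on $d,n,\Lambda,J$ and the $\rho_i$. We write $\iint$ for $\int_{t_1}^{t_2}\!\int_\Omega$, where $0\le t_1<t_2\le T$ are arbitrary.

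\subsection{The renormalized pressure equation}

The map $(p,c)\mapsto m$ is a bijection from $J\times\Sigma$ onto the compact convex set
\[
\cM=\Big\{m\in[0,\infty)^n:\ \sum_i\frac{m_i}{\rho_i(p_+)}\le1\le\sum_i\frac{m_i}{\rho_i(p_-)}\Big\}.
\]
Indeed, $p$ is determined by $\sum_im_i/\rho_i(p)=1$, and at a root the $p$-derivative of the left side is $-Z<0$. By the implicit function theorem, $p$ and $c$ are smooth functions of $m$ near $\cM$. In particular $|\nabla m|$ is comparable to $|\nabla p|+|\nabla c|$.

\begin{lemma}\label{lem:ren}
For $F\in C^2(I\times\RR^n)$ define
\[
W=\frac1Z\Big(F_p-\sum_iz_ic_iF_{c_i}\Big),\qquad w_i=F_{c_i}+W,\qquad \cQ_F=\sum_ij_i\cdot(\nabla w_i-z_iw_i\nabla p).
\]
Then $m\in C([0,T];L^2(\Omega))$, and for every Lipschitz function $\psi$ on $\overline\Omega$
\begin{equation}\label{ren}
\Big[\int_\Omega\phi F(p,c)\psi\Big]_{t_1}^{t_2}=\iint\Big(\cQ_F\,\psi+\sum_iw_i\,j_i\cdot\nabla\psi+\sum_iw_is_i\,\psi\Big).
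\end{equation}
\end{lemma}

\begin{proof}
We have $dm_i/\rho_i=dc_i+z_ic_i\,dp$ and $\sum_idc_i=0$. Hence $\sum_iw_i\,dm_i/\rho_i=dF$, that is, $\partial F/\partial m_i=w_i/\rho_i$. Test the $i$th equation with $\psi w_i/\rho_i$, sum over $i$, and apply Lemma~\ref{lem:chain}.
\end{proof}

We use two choices of $F$. For the first, let $H\in C^1(I)$ and $k\in J$, and put
\begin{equation}\label{defE}
e_i(p)=\rho_i(p)\int_k^p\frac{z_i(\pi)H(\pi)}{\rho_i(\pi)}\,d\pi,\qquad E=\sum_ic_ie_i(p).
\end{equation}
Then $e_i'=z_i(e_i+H)$. For $F=E$ this gives $W=H$, $w_i=e_i+H$ and $\nabla w_i=(H'+z_iw_i)\nabla p$. Since $\sum_ij_i=u$, we obtain
\begin{equation}\label{QE}
\cQ_E=-H'(p)\,A\nabla p\cdot\nabla p,\qquad \sum_iw_ij_i=H(p)u+\sum_ie_i(p)j_i .
\end{equation}
With these expressions, \eqref{ren} is the renormalized pressure equation. Its dissipation $\cQ_E$ does not contain $\nabla c$.

The second choice is $F=\frac12\chi(p)|c-\bar c|^2$, with $\chi\ge0$ and a constant $\bar c\in\Sigma$. Here
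\[
\cQ_F=\sum_ij_i\cdot\big(\chi\nabla c_i+(c_i-\bar c_i)\chi'\nabla p\big)+u\cdot\nabla W-\sum_iz_iw_i\,j_i\cdot\nabla p .
\]
Put $\chi_1=\chi+|\chi'|$ and $\chi_2=\chi_1+|\chi''|$. Then $|w_i|+|W|\le C\chi_1$ and $|\nabla W|\le C(\chi_1|\nabla c|+\chi_2|\nabla p|)$. Consequently
\begin{equation}\label{QF}
\begin{gathered}
\cQ_F\le-\frac\varepsilon\Lambda\chi|\nabla c|^2+C\chi_1|\nabla p||\nabla c|+C\chi_2|\nabla p|^2,\\
\Big|\sum_iw_ij_i\Big|=\Big|Wu+\sum_iF_{c_i}j_i\Big|\le C\chi_1|\nabla p|+C\varepsilon\chi|\nabla c| .
\end{gathered}
\end{equation}

\begin{lemma}[Relative energy]\label{lem:rel}
There is a smooth function $\cE(m,\bar m)$ near $\cM\times\cM$, vanishing to second order on the diagonal, such that for $F=\cE(\cdot,\bar m)$ and $m,\bar m\in\cM$
\begin{equation}\label{rel}
C^{-1}|m-\bar m|^2\le\cE\le C|m-\bar m|^2,\qquad |w_i|\le C|m-\bar m|,\qquad \cQ_{F}\le-C^{-1}|\nabla m|^2 .
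\end{equation}
Consequently, for every constant $\bar m\in\cM$ and every Lipschitz function $\zeta(x)\ge0$,
\begin{multline}\label{cacc}
\int_\Omega|m(t_2)-\bar m|^2\zeta^2+\iint|\nabla m|^2\zeta^2\\
\le C\int_\Omega|m(t_1)-\bar m|^2\zeta^2+C\iint\big(|m-\bar m|^2|\nabla\zeta|^2+|m-\bar m|\zeta^2\big).
\end{multline}
In this lemma the constants also depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $(\bar p,\bar c)$ correspond to $\bar m$. Take $\cE=NE+\frac12|c-\bar c|^2$, where $E$ is defined with $k=\bar p$ and $H=p-\bar p$. Then $E$ is comparable to $(p-\bar p)^2$. The last inequality in \eqref{rel} follows from \eqref{QE} and from \eqref{QF} with $\chi=1$, once $N$ is large. For \eqref{cacc}, take $\psi=\zeta^2$ in \eqref{ren} and use Young's inequality.
\end{proof}

\begin{proposition}[Truncated energy inequality]\label{prop:trunc}
There is $\gamma\ge1$, independent of $\varepsilon$, such that for all $k\in\RR$ and all Lipschitz $\zeta(x)\ge0$, each of the functions $f=(p-k)_+$ and $f=(k-p)_+$ satisfies
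\begin{equation}\label{trunc}
\int_\Omega f^2(t_2)\zeta^2+\cX\le\gamma\,\cR,
\end{equation}
where
\[
\cX=\iint|\nabla f|^2\zeta^2,\qquad \cR=\int_\Omega f^2(t_1)\zeta^2+\iint\big(f^2|\nabla\zeta|^2+f\zeta^2\big).
\]
\end{proposition}

\begin{proof}
First let $k\in J$, and set $\cY=\varepsilon^2\iint f^2|\nabla c|^2\zeta^2$. We take $H=f$ in the first case and $H=-f$ in the second. This choice and the choice $\chi=f^2$ below are justified in Appendix~\ref{app:chain}. We have $H'=\mathbf 1_{\{f>0\}}$, $C^{-1}f^2\le e_i\le Cf^2$ and $|w_i|\le Cf$. The flux in \eqref{QE} is bounded by $C(f|\nabla f|+\varepsilon f^2|\nabla c|)$. Thus \eqref{ren} with $\psi=\zeta^2$ gives
\begin{equation}\label{t1}
\int_\Omega f^2(t_2)\zeta^2+\cX\le C\cR+C(\cX+\cY)^{1/2}\cR^{1/2}.
\end{equation}
Next take $\chi=f^2$, so that $\chi_1\le Cf$ and $\chi_2\le C\mathbf 1_{\{f>0\}}$. Insert \eqref{QF} into \eqref{ren} and multiply by $\varepsilon$. This gives
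\[
\cY\le C\cR+C\cX+C\cX^{1/2}\cY^{1/2}+C(\cX+\cY)^{1/2}\cR^{1/2},
\]
and hence $\cY\le C(\cX+\cR)$. The size of this constant is harmless, because $\cY$ appears in \eqref{t1} only in a product with $\cR$. Young's inequality now yields \eqref{trunc}.

If $k\notin J$, then either $f=0$, or $f=f_0+a$, where $f_0$ is the truncation at an endpoint of $J$ and $a>0$ is constant. In the latter case $f_0\le f$, $a\le f$ and $f^2\le2f_0^2+2a^2$. So the inequality for $f_0$ implies the one for $f$, with a larger $\gamma$.
\end{proof}

\subsection{Statement and proof of the two-sided bound}

\begin{theorem}\label{thm:max}
Let $k_\pm$ solve $k_\pm'=\pm q_*/(\phi_*\underline z(k_\pm))$ with $k_+(0)=\sup p_0$ and $k_-(0)=\inf p_0$. If \eqref{ends} holds, these functions stay in $I$ for all $t\ge0$, and every weak solution satisfies $k_-(t)\le p(t,\cdot)\le k_+(t)$.
\end{theorem}

\begin{proof}
The first assertion follows by separation of variables. Enlarge $J$ so that it contains $k_\pm([0,T])$. Use $E$ with the level $k=k_\pm(t)$ and with $H=\pm f$, where $f=(\pm(p-k))_+$. The motion of the level adds the term $\phi k'\partial_kE$ to the integrand in \eqref{ren}; see Appendix~\ref{app:chain}. From \eqref{defE},
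\[
\partial_ke_i=\mp z_i(k)f+O(f^2),\qquad \sum_iw_is_i=\pm(q^I-q^P)f+O(f^2).
\]
With $\psi=1$ we obtain
\begin{equation}\label{max}
\frac d{dt}\int_\Omega\phi E+\frac1\Lambda\int_\Omega|\nabla f|^2\le\int_\Omega\big(q_*-\phi|k'|\underline z(k)\big)f+C\int_\Omega f^2\le C\int_\Omega\phi E .
\end{equation}
Since $E$ vanishes at $t=0$, Gr\"onwall's lemma gives $f=0$.
\end{proof}

\section{H\"older regularity of the pressure and the concentrations}\label{sec:holder}

For $\bx=(t,x)$ let $Q_r(\bx)=(t-r^2,t)\times B_r(x)$. We omit $\bx$ when it is fixed, and we then move it to the origin. Suprema and oscillations are essential ones.

We write $v\in DG(Q_R;\gamma,\Gamma)$ if $v\in C([-R^2,0];L^2(B_R))\cap L^2(-R^2,0;H^1(B_R))$ and if $f=(v-k)_+$ satisfies
\begin{equation}\label{DG}
\int f^2(t_2)\zeta^2+\iint|\nabla f|^2\zeta^2\le\gamma\int f^2(t_1)\zeta^2+\gamma\iint\big(f^2|\nabla\zeta|^2+\Gamma f\zeta^2\big)
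\end{equation}
for all $k\in\RR$, all $-R^2\le t_1<t_2\le0$ and all Lipschitz $\zeta\ge0$ with compact support in $B_R$. For $a\in\RR$ and $b>0$, the function $(v(r^2t,rx)-a)/b$ then belongs to $DG(Q_{R/r};\gamma,\Gamma r^2/b)$.

\subsection{De Giorgi lemmas and decay of the oscillation}

The next two lemmas are variants of those in \cite{CMPY,Gu}. They are proved in Appendix~\ref{app:dg}.

\begin{lemma}\label{lem:dg1}
There is $\delta=\delta(d,\gamma)>0$ such that every $v\in DG(Q_1;\gamma,1)$ with $\int_{Q_1}v_+^2\le\delta$ satisfies $v\le\frac12$ in $Q_{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:dg2}
Given $\gamma_1,\vartheta,\delta_1>0$, there is $\delta_2>0$ with the following property. Let $v\in L^2(-2,0;H^1(B_2))$ satisfy $v\le1$ and, for $-2<s<t<0$,
\begin{equation}\label{iv}
\int_{-2}^0\!\int_{B_2}|\nabla v_+|^2\le\gamma_1,\qquad \int_{B_1}v_+^2(t)\le\gamma_1\int_{B_2}v_+^2(s)+\gamma_1(t-s)^\vartheta .
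\end{equation}
Suppose that for some $\tau\in(0,2)$
\[
\big|\{v\le0\}\cap((-2,-\tau)\times B_1)\big|\ge\delta_1,\qquad \big|\{v\ge\tfrac12\}\cap((-\tau,0)\times B_1)\big|\ge\delta_1 .
\]
Then $|\{0<v<\frac12\}\cap((-2,0)\times B_2)|\ge\delta_2$.
\end{lemma}

\begin{proposition}\label{prop:osc}
If $v$ and $-v$ belong to $DG(Q_R;\gamma,\Gamma)$, then for $r\le R/2$
\[
\osc_{Q_r}v\le C\Big(\frac rR\Big)^\alpha\Big[\Big(\fint_{Q_R}v^2\Big)^{1/2}+\Gamma R^2\Big],
\]
where $\alpha\in(0,1)$ and $C$ depend only on $d$ and $\gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dg1} and scaling, $\sup_{Q_{R/2}}|v|$ is bounded by a multiple of the bracket. Let $4r\le R/2$ and $o=\osc_{Q_{4r}}v>0$. Choose $a$ so that $v_0=2(v(r^2t,rx)-a)/o$ takes values in $[-1,1]$ on $Q_4$. After a change of sign, $v_0\le0$ on at least half of $(-2,-1)\times B_1$. Put $v_h=1-2^h(1-v_0)$, so that $v_{h+1}=2v_h-1$.

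Functions in $DG(Q_4;\gamma,1)$ which are at most $1$ satisfy \eqref{iv} with $\vartheta=1$ and $\gamma_1=\gamma_1(d,\gamma)$. Let $\delta_2$ correspond to $\delta_1=\min\{\delta,|B_1|/2\}$, and fix an integer $h_0>2|B_2|/\delta_2$.

Suppose that $o\ge2^{h_0+1}\Gamma r^2$. Then $v_0,\dots,v_{h_0}\in DG(Q_4;\gamma,1)$. The sets $\{0<v_h<\frac12\}$ are disjoint, so for some $h<h_0$ this set has measure less than $\delta_2$ in $(-2,0)\times B_2$. Lemma~\ref{lem:dg2} with $\tau=1$ gives $|\{v_h\ge\frac12\}\cap Q_1|<\delta$, hence $\int_{Q_1}(v_{h+1})_+^2\le\delta$. By Lemma~\ref{lem:dg1}, $v_0\le1-2^{-h_0-1}$ in $Q_{1/2}$. Whether or not the supposition holds, we therefore have
\[
\osc_{Q_{r/2}}v\le(1-2^{-h_0-2})\osc_{Q_{4r}}v+2^{h_0+1}\Gamma r^2 .
\]
Iteration over the radii $8^{-h}R/2$ proves the claim.
\end{proof}

For the concentrations we use Campanato's comparison method \cite{Ca}. Set
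\[
\Theta_y(r)=r^{-d}\int_{Q_r}\big(1+|\nabla y|^2\big).
\]

\begin{lemma}\label{lem:morrey}
Let $B(t,x)$ be a bounded, uniformly positive definite matrix and let $G,g\in L^2(Q_r)$. Let $y\in L^\infty(Q_r)\cap L^2(-r^2,0;H^1(B_r))$ be continuous in time with values in $L^2$ and solve
\[
\phi\,\partial_ty-\dv(B\nabla y)=\dv G+g\qquad\text{in }Q_r .
\]
Then for $\theta\in(0,1)$ and $\lambda\in(0,1]$
\begin{align}
\inf_{a\in\RR}\fint_{Q_r}|y-a|^2&\le Cr^{-d}\int_{Q_r}\big(|\nabla y|^2+|G|^2\big)+C\Big(\fint_{Q_r}|r^2g|\Big)^2,\label{poin}\\
\Theta_y(\theta r)&\le C\theta^{2\alpha'}\Theta_y(r)+C\theta^{-d}\Big(r^{-d}\int_{Q_r}|G|^2+\fint_{Q_r}|r^2g|^{1+\lambda}\Big).\label{decay}
\end{align}
Here $\alpha'\in(0,1)$ and $C$ depend only on $d,\Lambda,\lambda$ and the bounds for $B$ and $y$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a standard cutoff in $B_r$ and let $a(t)=\int\phi\zeta y(t)/\int\phi\zeta$. The equation gives
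\[
|a(t)-a(s)|\le Cr^{-d}\int_{Q_r}\big(r^{-1}|\nabla y|+r^{-1}|G|+|g|\big).
\]
Together with Poincar\'e's inequality for $y(t)-a(t)$, this proves \eqref{poin}.

For \eqref{decay} we may assume $\theta\le\frac14$. The contribution of the constant $1$ to $\Theta_y$ decays like $\theta^2$, and for the rest we rescale to $r=1$. Write $y=v+w$, where $w$ solves the same equation as $y$ with zero initial and lateral data. By the maximum principle for $v$, we have $|w|\le\osc y$. Hence $|gw|\le\eta w^2+C_\eta|g|^{1+\lambda}$ for every $\eta>0$. The energy estimate and Poincar\'e's inequality then give
\[
\int_{Q_1}|\nabla w|^2\le C\int_{Q_1}\big(|G|^2+|g|^{1+\lambda}\big).
\]
The function $v$ solves the homogeneous equation. Since $\phi$ does not depend on time, testing with $(\pm v-k)_+\zeta^2$ shows that $\pm v\in DG(Q_1;\gamma',0)$. By \eqref{DG}, Proposition~\ref{prop:osc} and \eqref{poin},
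\[
\theta^{-d}\int_{Q_\theta}|\nabla v|^2\le C\big(\osc_{Q_{2\theta}}v\big)^2\le C\theta^{2\alpha'}\int_{Q_1}|\nabla v|^2 .
\]
These two estimates imply \eqref{decay}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:holder}}\label{ssec:proof}

\textbf{Step 1: the boundary.} Near a boundary point, $\Omega=\{x_d>h(x')\}$ with $h$ Lipschitz. We flatten by $x\mapsto(x',x_d-h(x'))$, which has Jacobian one, and reflect $p,c,\phi,s_i$ evenly. The matrices $A$ and $D$ are transformed by the same maps. We obtain a solution of \eqref{sys} in a full ball, for which \eqref{ell} holds with a larger $\Lambda$. Identity \eqref{ren} and its consequences hold there for compactly supported cutoffs. It therefore suffices to work in interior cylinders $Q_{R_0}(\bx)$, where $R_0\le1$ is fixed by $\Omega$ and $\tau$.

\textbf{Step 2: the pressure.} By Proposition~\ref{prop:trunc}, $\pm p\in DG(Q_{R_0};\gamma,1)$. Proposition~\ref{prop:osc} gives $\osc_{Q_r}p\le Cr^\alpha$, uniformly in $\bx$ and $\varepsilon$. This is the first assertion.

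\textbf{Step 3: the concentrations.} Constants may now depend on $\varepsilon$. Inequality \eqref{trunc} with $k=\inf_{Q_{2r}}p$ gives $\Theta_p(r)\le Cr^{2\alpha}$ for $r\le R_0/4$. Since $\rho_i\nabla c_i=\nabla m_i-z_im_i\nabla p$, system \eqref{sys} reads
\begin{equation}\label{meq}
\phi\,\partial_tm_i-\dv(D\nabla m_i)=\dv G_i+\rho_is_i,\qquad G_i=m_i(A-z_iD)\nabla p .
\end{equation}
By \eqref{decay} with $\lambda=1$,
\[
\Theta_m(\theta r)\le C\theta^{2\alpha'}\Theta_m(r)+C\theta^{-d}r^{2\alpha}.
\]
Also $\Theta_m(R_0/4)\le C$ by \eqref{cacc}. Fix $\beta<\min\{\alpha,\alpha'\}$, then fix $\theta$ with $C\theta^{2\alpha'}\le\theta^{2\beta}$, and iterate. We get $\Theta_m(r)\le Cr^{2\beta}$. By \eqref{poin}, $\inf_a\fint_{Q_r(\bx)}|m-a|^2\le Cr^{2\beta}$ uniformly in $\bx$. This is Campanato's criterion \cite{Ca} for $m\in C^{\beta/2,\beta}$. Finally, $c$ is a smooth function of $m$. \qed

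\section{An application to global well-posedness}\label{sec:global}

We assume \eqref{closure} and \eqref{ends}, with smooth coefficients until the proof of Corollary~\ref{cor:rough}. Eliminate $c_n$ and put $U=(p,c_1,\dots,c_{n-1})$. Sum the equations \eqref{sys2}, and subtract $c_i$ times this sum from the $i$th equation. For solutions in $W^{2,1}_\ell$, problem \eqref{sys}--\eqref{ibc} becomes
\begin{equation}\label{tri}
\begin{aligned}
\phi Z\,\partial_tp-A:\nabla^2p&=g_0, &\qquad K\nabla p\cdot\nu&=0,\\
\phi\,\partial_tc_i-D:\nabla^2c_i+\phi(z_i-Z)c_i\,\partial_tp&=g_i, &\qquad D_0\nabla c_i\cdot\nu&=0 .
\end{aligned}
\end{equation}
The $g_i(t,x,U,\nabla U)$ are polynomials of degree at most two in $\nabla U$. Their coefficients are bounded and Lipschitz in $U$ on compact sets, uniformly in $(t,x)$. System \eqref{sc} has the same form. We use the norm
\[
\|v\|_T=\|v\|_{W^{2,1}_\ell((0,T)\times\Omega)}+\sup_{t\le T}\|v(t)\|_{W^{2-2/\ell}_\ell(\Omega)},
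\]
which controls $\sup_t\|v(t)\|_{C^1(\overline\Omega)}$.

We need the following linear result; see \cite[Chapter IV]{LSU} and \cite{DHP}. Let $a(t,x)$ be H\"older continuous and uniformly positive definite, and let $b$ be a smooth vector field with $b\cdot\nu>0$ on $\partial\Omega$. Let $g\in L^\ell$, and let $v_0\in W^{2-2/\ell}_\ell$ satisfy $b\cdot\nabla v_0=0$ on $\partial\Omega$. Then the problem $\partial_tv-a:\nabla^2v=g$, $b\cdot\nabla v|_{\partial\Omega}=0$, $v(0)=v_0$ has a unique solution in $W^{2,1}_\ell$, and
\begin{equation}\label{lin}
\|v\|_T\le C\big(\|g\|_{L^\ell((0,T)\times\Omega)}+\|v_0\|_{W^{2-2/\ell}_\ell}\big).
\end{equation}
The constant depends only on $\Omega,b,\ell$, the ellipticity and the H\"older norm of $a$, and an upper bound for $T$.

\subsection{Global in time estimates}

\begin{lemma}[Full parabolic regularity]\label{lem:full}
Let $U\in W^{2,1}_\ell((0,T)\times\Omega)$ solve \eqref{tri} with values in $J\times\Sigma$. Then $\|U\|_T$ is bounded in terms of the coefficients, $J$, $\|U(0)\|_{W^{2-2/\ell}_\ell}$, a H\"older norm of $U$ on $[0,T]\times\overline\Omega$, and an upper bound for $T$.
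\end{lemma}

\begin{proof}
Apply \eqref{lin} first to $p$, and then to each $c_i$ with $\partial_tp$ moved to the right side. This gives
\[
\|U\|_T\le C+C\big\||\nabla U|^2\big\|_{L^\ell((0,T)\times\Omega)} .
\]
Let $\eta>0$. By the H\"older bound, extension and mollification of $U(t)$ give a function $V$ with $\|U(t)-V\|_\infty\le\eta$ and $\|V\|_{C^2}\le C_\eta$. The Gagliardo--Nirenberg inequality $\|\nabla v\|_{2\ell}^2\le C\|v\|_\infty\|v\|_{W^2_\ell}$, applied to $v=U(t)-V$, yields
\[
\big\||\nabla U(t)|^2\big\|_{L^\ell(\Omega)}\le C\eta\|U(t)\|_{W^2_\ell(\Omega)}+C_\eta .
\]
Take the $L^\ell$ norm in time and choose $\eta$ small.
\end{proof}

\begin{lemma}[Weak--strong uniqueness]\label{lem:uniq}
Let $m$ and $\bar m$ correspond to two weak solutions with the same data. If $\nabla\bar m$ is bounded, then $m=\bar m$.
\end{lemma}

\begin{proof}
We use the relative energy method; compare \cite{HJ}. Choose $J$ to contain both pressures. Write the system as $\phi\,\partial_tm=\dv(\mathbb A(x,m)\nabla m)+S(t,x,m)$, where $\mathbb A$ and $S$ are Lipschitz in $m\in\cM$. The last inequality in \eqref{rel} is algebraic. It states that $\cE_{mm}(m,\bar m)\xi:\mathbb A(x,m)\xi\ge C^{-1}|\xi|^2$ for all $\xi\in\RR^{n\times d}$.

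Put $y=m-\bar m$ and $\mathcal G(y,\bar m)=\cE(\bar m+y,\bar m)$. Lemma~\ref{lem:chain}, applied to $(y,\bar m)$, gives
\begin{align*}
\frac d{dt}\int_\Omega\phi\,\mathcal G={}&-\int_\Omega\nabla\mathcal G_y:\big(\mathbb A(m)\nabla m-\mathbb A(\bar m)\nabla\bar m\big)-\int_\Omega\nabla\mathcal G_{\bar m}:\mathbb A(\bar m)\nabla\bar m\\
&+\int_\Omega\mathcal G_y\cdot\big(S(m)-S(\bar m)\big)+\int_\Omega\mathcal G_{\bar m}\cdot S(\bar m).
\end{align*}
The function $\mathcal G$ vanishes to second order at $y=0$, the set $\cM$ is convex, and $\nabla\bar m$ is bounded. Therefore $\mathcal G_y=O(|y|)$, $\mathcal G_{\bar m}=O(|y|^2)$, and
\begin{gather*}
\nabla\mathcal G_y=\cE_{mm}\nabla y+O(|y|),\qquad \nabla\mathcal G_{\bar m}=O(|y||\nabla y|+|y|^2),\\
\mathbb A(m)\nabla m-\mathbb A(\bar m)\nabla\bar m=\mathbb A(m)\nabla y+O(|y|).
\end{gather*}
By Young's inequality the derivative is at most $C\int_\Omega|y|^2\le C\int_\Omega\phi\,\mathcal G$. Gr\"onwall's lemma gives $y=0$.
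\end{proof}

\subsection{Local in time existence}

\begin{proposition}\label{prop:local}
For regular data, each of the systems \eqref{sys} and \eqref{sc}, with \eqref{ibc}, has a unique solution in $W^{2,1}_\ell((0,T_0)\times\Omega)$ with values in $I\times\Sigma$. The time $T_0>0$ depends on the data only through a bound for their norm and a compact subinterval of $I$ containing the range of $p_0$.
\end{proposition}

\begin{proof}
The form \eqref{tri} makes sense in a neighbourhood of $I\times\Sigma$ on which $Z>0$. Write it as $\mathcal L(U)U=g(U,\nabla U)$. By triangularity and \eqref{lin}, the problem
\[
\mathcal L(U_0)\widetilde V=g(V,\nabla V)+\big(\mathcal L(U_0)-\mathcal L(V)\big)V,\qquad \widetilde V(0)=U_0,
\]
with the boundary conditions of \eqref{tri}, has a unique solution. Consider $V,V'$ in the set $\{\|V\|_T\le M,\ V(0)=U_0\}$. Interpolation between $L^\ell(\Omega)$ and $C^1(\overline\Omega)$ gives, for some $a\in(0,1/\ell]$ and all $T\le1$,
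\[
\|V-U_0\|_\infty\le C_MT^a,\qquad \|V-V'\|_\infty\le CT^a\|V-V'\|_T .
\]
So for small $T$ the right side is defined, and as a map into $L^\ell$ it has norm and Lipschitz constant at most $C_MT^a$. Choose $M$ large in terms of the data, and then $T$ small. The map $V\mapsto\widetilde V$ is then a contraction. This gives existence and, since $M$ may be increased, uniqueness.

It remains to check that $c_i\ge0$ for $i=1,\dots,n$. In \eqref{meq} we have $|G_i|\le C|m_i|$ and $\rho_is_i\ge-q^Pm_i$. For \eqref{sc} we take $\rho_i=e^{z_ip}$, and the right side of \eqref{meq} contains the further term $z_i\rho_ij_i\cdot\nabla p$, which is bounded by $C(|m_i|+|\nabla m_i|)$. In both cases, testing with $\min\{m_i,0\}$ and applying Gr\"onwall's lemma gives $m_i\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}\label{ssec:cont}

Let $[0,T^*)$ be the maximal interval of the local solution, and suppose that $T^*<\infty$. On each shorter interval it is a weak solution. By Theorem~\ref{thm:max}, $p$ stays in one compact interval $J\subset I$ on $[0,T^*)$. Hence \eqref{ell} holds with a fixed $\Lambda$ and $\varepsilon=1$.

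Theorem~\ref{thm:holder} bounds a H\"older norm of $U$ on $[T_0/2,T]\times\overline\Omega$, uniformly in $T<T^*$. On $[0,T_0]$ such a bound follows from Proposition~\ref{prop:local}. By Lemma~\ref{lem:full}, $\|U\|_T$ stays bounded as $T\uparrow T^*$. So Proposition~\ref{prop:local} can be restarted at times close to $T^*$ with a uniform life span, which is a contradiction.

Uniqueness is Lemma~\ref{lem:uniq}. Finally, $\nabla U$ is H\"older continuous because $\ell>d+2$. If the sources are smooth, the Schauder estimates \cite[Chapter IV]{LSU} apply for $t>0$, first to $p$ and then to $c$ in \eqref{tri}. Repeating this step gives smoothness. \qed

\begin{proof}[Proof of Corollary \ref{cor:rough}]
Approximate $\phi,K,D_0$ almost everywhere by smooth coefficients with the same bounds. Approximate the data almost everywhere by smooth data which are constant near $\partial\Omega$ and take values in a fixed compact subset of $I\times\Sigma$. Fix $T$. The solutions given by Theorem~\ref{thm:global} take values in one set $J\times\Sigma$, by Theorem~\ref{thm:max}. They are bounded in $L^2(0,T;H^1)$ by \eqref{cacc} with $\zeta=1$, and equicontinuous for $t\ge\tau>0$ by Theorem~\ref{thm:holder}.

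A diagonal subsequence converges pointwise for $t>0$ and weakly in $L^2(0,T;H^1)$ for every $T$. The weak formulation is linear in the gradients, with coefficients that converge boundedly almost everywhere. So the limit is a weak solution.

Now let $q^I=q^P=0$. Then $J$ does not depend on $T$, and $\bar m=\int\phi m/\int\phi\in\cM$ is conserved. By \eqref{ren}, \eqref{rel} and Poincar\'e's inequality,
\[
\frac d{dt}\int_\Omega\phi\,\cE(m,\bar m)\le-C^{-1}\int_\Omega\phi\,\cE(m,\bar m).
\]
Thus $m\to\bar m$ exponentially in $L^2$. Interpolation with the H\"older bound, which is uniform in $T$, gives the same in $L^\infty$.
\end{proof}

\section{An application to the slightly compressible system}\label{sec:sc}

We work under the hypotheses of Theorem~\ref{thm:sc} and put $\rho_i=e^{z_ip}$. System \eqref{sc} is \eqref{sys} with $s_i$ replaced by $s_i+z_ij_i\cdot\nabla p$. For solutions in $W^{2,1}_\ell$, identity \eqref{ren} therefore holds with $\cQ_F$ replaced by
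\[
\cQ^0_F=\cQ_F+\sum_iz_iw_i\,j_i\cdot\nabla p=\sum_ij_i\cdot\nabla w_i .
\]

\begin{proposition}\label{prop:sc}
There is $\varepsilon_*>0$ as in Theorem~\ref{thm:sc} with the following property. Let $(p,c)\in W^{2,1}_\ell((0,T')\times\Omega)$ solve \eqref{sc}, \eqref{ibc} with values in $J\times\Sigma$, where $|J|=\omega\le\omega_*$ and $\varepsilon\omega^2\le\varepsilon_*$. Then a H\"older norm of $(p,c)$ on $[\tau,T']\times\overline\Omega$ is bounded in terms of $\tau,\varepsilon,\omega_*,\Omega,n,\Lambda$ and the $z_i$.
\end{proposition}

We add a constant to $p$ so that $J=[0,\omega]$. After the reflection of Subsection~\ref{ssec:proof}, we consider only cylinders of radius at most one whose fourfold enlargement is interior.

\subsection{Energy estimates}

\begin{lemma}\label{lem:gehring}
For a suitable $\varepsilon_*$, inequality \eqref{cacc} holds. Moreover, for some $\lambda\in(0,1]$,
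\begin{equation}\label{gehring}
\Theta_m(2r)\le C,\qquad \fint_{Q_r}\big(r^2(1+|\nabla m|^2)\big)^{1+2\lambda}\le C\,\Theta_m(2r)^{1+2\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} In this step the constants do not depend on $\varepsilon$. Let $b=4\max_iz_i$, and define $E$ with $k=\bar p$ and $H=b^{-1}\sinh(b(p-\bar p))$. Since $H'\ge b|H|$, formula \eqref{defE} gives $0\le e_i\le|H|$. Hence $z_i|w_i|\le H'/2$, and also $|w_i|\le C\omega$. Therefore
\[
\cQ_E^0=-\Big(H'+\sum_ic_iz_iw_i\Big)A\nabla p\cdot\nabla p-\sum_iz_iw_i\,D\nabla c_i\cdot\nabla p
\le-\frac{|\nabla p|^2}{2\Lambda}+C\varepsilon\omega|\nabla p||\nabla c| .
\]
Next let $\varrho=\sum_im_i$, $Y=m/\varrho$ and $F=\frac12\varrho|Y-\bar Y|^2$, where $\bar Y$ corresponds to $\bar m$. The Hessian of $F$ in the variables $m$ is $\varrho\sum_idY_i\otimes dY_i$, and it annihilates the vector $m$. We have $w_i=\rho_iF_{m_i}$ and $\rho_ij_i=m_iu-D\nabla m_i+z_im_iD\nabla p$. Thus
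\[
\cQ_F=\sum_i\rho_ij_i\cdot\nabla F_{m_i}\le-\varrho\sum_iD\nabla Y_i\cdot\nabla Y_i+C\varepsilon|\nabla p||\nabla Y| .
\]
Since $|\nabla c|\le C(|\nabla Y|+|\nabla p|)$, it follows that $\cQ^0_F\le-C_1^{-1}\varepsilon|\nabla c|^2+C_1|\nabla p|^2$. For $\cE=4\Lambda C_1E+F$ we obtain
\[
\cQ^0_{\cE}\le-C_1|\nabla p|^2+C\varepsilon\omega|\nabla p||\nabla c|-C_1^{-1}\varepsilon|\nabla c|^2 .
\]
This form is negative definite if $\varepsilon\omega^2\le\varepsilon_*$ with $\varepsilon_*$ small. Then \eqref{rel} holds with $\cQ^0$ in place of $\cQ$, and \eqref{cacc} follows. From now on constants may depend on $\varepsilon$.

\textbf{Step 2.} The bound for $\Theta_m$ is immediate from \eqref{cacc}. For the second bound we follow Giaquinta and Struwe \cite{GiS}. Put $P_r(t)=\min_a\int_{B_r}|m(t)-a|^2$. For any constant $\bar m$,
\[
\int_{B_{2r}}|m(t)-\bar m|^2\le C\int_{B_r}|m(t)-\bar m|^2+CP_{2r}(t).
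\]
In \eqref{cacc}, take a cutoff between $B_r$ and $B_{2r}$, and let $\bar m$ be the mean of $m(t_1)$ over $B_{2r}$. Apply Gr\"onwall's lemma and average over $t_1\in(-4r^2,-r^2)$. This gives
\begin{equation}\label{means}
\sup_{-r^2<t<0}P_r(t)+\int_{Q_r}|\nabla m|^2\le\frac C{r^2}\int_{-4r^2}^0P_{2r}(t)\,dt+Cr^{d+4}.
\end{equation}
Let $g=1+|\nabla m|$ and $s=2d/(d+2)$. By \eqref{means} at radius $2r$ and Poincar\'e's inequality, $P_{2r}(t)\le C\int_{Q_{4r}}g^2$ for $-4r^2<t<0$. By the Sobolev--Poincar\'e inequality, $P_{2r}(t)^{s/2}\le C\int_{B_{2r}}g(t)^s$. Write $P_{2r}=P_{2r}^{1-s/2}P_{2r}^{s/2}$ in \eqref{means} and use Young's inequality. For every $\eta>0$ we get
\[
\fint_{Q_r}g^2\le\eta\fint_{Q_{4r}}g^2+C_\eta\Big(\fint_{Q_{4r}}g^s\Big)^{2/s}.
\]
The parabolic form of Gehring's lemma \cite{GiS} states that such inequalities on all subcylinders, with $s<2$ and $\eta$ small, imply $\fint_{Q_r}g^{2+4\lambda}\le C(\fint_{Q_{2r}}g^2)^{1+2\lambda}$ for some $\lambda>0$. We apply it to $g$ extended by zero to later times.
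\end{proof}

For the truncations of Proposition~\ref{prop:trunc} we now have $\cQ^0_E\le-\Lambda^{-1}|\nabla f|^2+Cf|\nabla f||\nabla m|$. So in place of \eqref{trunc} we obtain, for all levels $k$,
\begin{equation}\label{trunc0}
\int f^2(t_2)\zeta^2+\cX\le C\cR+C\iint f^2|\nabla m|^2\zeta^2 .
\end{equation}

\begin{lemma}\label{lem:smallosc}
There are $\omega_0,\gamma>0$ such that $\osc_{Q_r}(p,c)\le\omega_0$ implies $p\in DG(Q_r;\gamma,1)$.
\end{lemma}

\begin{proof}
As in Proposition~\ref{prop:trunc}, it suffices to treat levels in the closed range of $p$ on $Q_r$, so that $f\le\omega_0\le1$. Take $F=\frac12f^2|c-\bar c|^2$, where $\bar c$ is a value of $c$ in $Q_r$. Then
\[
|\nabla F_{c_i}-f^2\nabla c_i|\le C\omega_0f|\nabla f|,\qquad |W|\le C\omega_0f,\qquad |\nabla W|\le C\omega_0(|\nabla f|+f|\nabla c|).
\]
Hence
\[
\cQ_F^0=\sum_ij_i\cdot\nabla F_{c_i}+u\cdot\nabla W\le-\frac\varepsilon\Lambda f^2|\nabla c|^2+C\omega_0|\nabla f|\big(|\nabla f|+f|\nabla c|\big),
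\]
and the flux is at most $C\omega_0f(|\nabla f|+f|\nabla c|)$. Identity \eqref{ren}, together with $f^2|\nabla p|^2\le\omega_0^2|\nabla f|^2$, gives $\iint f^2|\nabla m|^2\zeta^2\le C\omega_0\cX+C\cR$. For small $\omega_0$ the first term is absorbed in \eqref{trunc0}.
\end{proof}

\subsection{Regularity where the pressure is nearly constant}

\begin{lemma}\label{lem:flat}
There are $\eta,\beta,C_2>0$ with the following property. If $R\le\eta$ and $\fint_{Q_R}|p-k|\le\eta$ for some $k\in J$, then $\osc_{Q_r}(p,c)\le C_2(r/R)^\beta$ for all $r\le R$.
\end{lemma}

\begin{proof}
Divide the first equation of \eqref{sc} by $Z$, and recall \eqref{meq}. We get
\[
\phi\,\partial_tp-\dv(Z^{-1}A\nabla p)=g_0,\qquad \phi\,\partial_tm_i-\dv(D\nabla m_i)=\dv G_i+g_i,
\]
with $|G_i|\le C|\nabla p|$ and $|g_i|\le C(1+|\nabla p||\nabla m|)$. By the Cauchy--Schwarz inequality and \eqref{gehring},
\[
\fint_{Q_{r/2}}|r^2g_i|^{1+\lambda}\le\Big(\fint_{Q_{r/2}}|r^2g_i|\Big)^{1/2}\Big(\fint_{Q_{r/2}}|r^2g_i|^{1+2\lambda}\Big)^{1/2}\le C\,\Theta_p^{1/4}\Theta_m^{3/4+\lambda}.
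\]
Here and in the next display, the $\Theta$'s on the right are evaluated at $r$. For $\theta<\frac12$, Lemma~\ref{lem:morrey} gives
\begin{equation}\label{pair}
\begin{aligned}
\Theta_p(\theta r)&\le C\theta^{2\alpha'}\Theta_p+C_\theta\,\Theta_p^{1/4}\Theta_m^{3/4+\lambda},\\
\Theta_m(\theta r)&\le C\theta^{2\alpha'}\Theta_m+C_\theta\big(\Theta_p+\Theta_p^{1/4}\Theta_m^{3/4+\lambda}\big).
\end{aligned}
\end{equation}
Fix $\theta_0$ with $C\theta_0^{2\alpha'}\le\frac18$, and put $\Xi=\Theta_m+8C_{\theta_0}\Theta_p$, which is comparable to $\Theta_m$. Then $\Xi(\theta_0r)\le\frac14\Xi(r)+C\,\Xi(r)^{1+\lambda}$. So there is $\eta_0>0$ such that $\Xi(r)\le\eta_0$ implies $\Xi(\theta_0^hr)\le2^{-h}\eta_0$ for all $h$.

Now use the hypothesis. By \eqref{trunc0} for both truncations at level $k$, H\"older's inequality and \eqref{gehring},
\[
\Theta_p(R/4)\le C\eta+CR^{-d}\int_{Q_{R/2}}|p-k|^2|\nabla m|^2\le C\eta^{2\lambda/(1+2\lambda)} .
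\]
Apply the second inequality of \eqref{pair} with $r=R/4$. Choosing first $\theta$ and then $\eta$, we make $\Theta_m(\theta R/4)$ as small as we wish. In particular we can arrange that $\Xi(\theta R/8)\le\eta_0$ at every center in $Q_{\theta R/8}$. At all these centers $\Theta_m(r)\le C(r/R)^{2\beta}$ for $r\le\theta R/8$, where $\theta_0^{2\beta}=\frac12$. Inequality \eqref{poin} and Campanato's criterion give the claim for $r\le\theta R/16$. For larger $r$ it follows from the boundedness of $(p,c)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sc} and of Theorem \ref{thm:sc}}

We show that every point $\bx_0$ satisfies the hypothesis of Lemma~\ref{lem:flat} at a radius bounded below. This proves Proposition~\ref{prop:sc}.

\textbf{Step 1: choice of constants.} Let $C_3$ be a constant, depending only on $d$ and $\omega_*$, which is large enough for the two averages in Steps 3 and 4. Choose $\eta_1,\theta\in(0,\frac12)$ and $L\ge2$ with
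\[
C_2(2/L)^\beta\le\omega_0,\qquad C_3(\eta_1+L^{-2}+\theta)\le\eta .
\]
Let $\delta$ be given by Lemma~\ref{lem:dg1} for the $\gamma$ of Lemma~\ref{lem:smallosc}.

Consider a function $v=(p(r^2t,rx)-k)/b$ with $r^2\le b$ and $v\le1$ on $Q_4$. By \eqref{trunc0}, \eqref{gehring} and H\"older's inequality, it satisfies \eqref{iv} with a fixed $\gamma_1$ and $\vartheta=2\lambda/(1+2\lambda)$. Let $\delta_2$ correspond to these values and to $\delta_1=\min\{\eta_1,\delta L^{-d-2}\}$. Fix an integer $h_0>2|B_2|/\delta_2$ and set $\sigma=2^{-h_0-3}\eta_1$. Finally, fix an admissible radius $R_1\le\min\{\eta,\sqrt\sigma\}$.

The suprema of $p$ over the cylinders $Q_{\theta^hR_1}(\bx_0)$ are nonincreasing in $h$ and lie in $J$. So there are $h\le\omega_*/\sigma+1$ and a point $\bx$ such that, with $R=\theta^hR_1$,
\[
\bx\in Q_{\theta R}(\bx_0),\qquad p(\bx)>M-\sigma,\qquad M:=\sup_{Q_R(\bx_0)}p .
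\]
This selection of a scale is familiar from systems with small range; see \cite{Caf}. Let $r$ be the largest number in $(0,R/(8L)]$ for which $\osc_{Q_r(\bx)}(p,c)\le\omega_0$. It exists because the solution is continuous. Note that $Q_{4Lr}(\bx)\subset Q_R(\bx_0)$.

\textbf{Step 2: the first lemma at scale $r$.} Rescale $1-(M-p)/(4\sigma)$ from $Q_r(\bx)$ to $Q_1$. By Lemma~\ref{lem:smallosc} the resulting function belongs to $DG(Q_1;\gamma,1)$. It is at most $1$, and it exceeds $\frac34$ at the origin. By Lemma~\ref{lem:dg1},
\begin{equation}\label{top}
|\{M-p<4\sigma\}\cap Q_r(\bx)|\ge\delta r^{d+2}.
\end{equation}

\textbf{Step 3: the second lemma at scale $Lr$.} Rescale $Q_{Lr}(\bx)$ to $Q_1$, and put $v_h=1-2^h(M-p)/\eta_1$ for $0\le h\le h_0$. These functions satisfy \eqref{iv}, because $(Lr)^2\le\sigma\le2^{-h}\eta_1$. By \eqref{top}, each set $\{v_h\ge\frac12\}$ has measure at least $\delta_1$ in $(-L^{-2},0)\times B_1$.

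Suppose that $\{M-p\ge\eta_1\}$ had measure at least $\delta_1$ in $(-2,-L^{-2})\times B_1$. Then Lemma~\ref{lem:dg2} would give measure at least $\delta_2$ to each of the disjoint sets $\{0<v_h<\frac12\}$ in $(-2,0)\times B_2$. This contradicts the choice of $h_0$. Consequently
\begin{equation}\label{flat}
\fint_{Q_{Lr}(\bx)}(M-p)\le C_3(\eta_1+L^{-2})\le\eta .
\end{equation}

\textbf{Step 4: conclusion.} By \eqref{flat} and Lemma~\ref{lem:flat}, $\osc_{Q_{2r}(\bx)}(p,c)\le C_2(2/L)^\beta\le\omega_0$. The maximality of $r$ forces $r=R/(8L)$. The part of $Q_{R/8}(\bx_0)$ outside $Q_{R/8}(\bx)$ has relative measure at most $C(d)\theta$. So \eqref{flat} gives
\[
\fint_{Q_{R/8}(\bx_0)}(M-p)\le C_3(\eta_1+L^{-2}+\theta)\le\eta .
\]
Since $R\ge\theta^{\omega_*/\sigma+1}R_1$, Proposition~\ref{prop:sc} follows. \qed

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Let $[0,T^*)$ be the maximal interval of the solution given by Proposition~\ref{prop:local}, and suppose that $T^*\le T$. On compact subintervals the $j_i$ are bounded. The additional term $\sum_iz_iw_ij_i\cdot\nabla p$ in \eqref{max} is therefore at most $Cf|\nabla f|\le\Lambda^{-1}|\nabla f|^2+Cf^2$. So Theorem~\ref{thm:max} remains valid, and $p$ stays in an interval of length $\omega$ on $[0,T^*)$. We now repeat the continuation argument of Subsection~\ref{ssec:cont}, with Proposition~\ref{prop:sc} in place of Theorem~\ref{thm:holder}. It extends the solution beyond $T^*$, a contradiction.
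\end{proof}

\appendix

\section{Proof of the De Giorgi lemmas}\label{app:dg}

The first proof is De Giorgi's iteration \cite{DG}. The second is a short version of the argument of Guerand \cite{Gu}, as used in \cite{CMPY}.

\subsection{Proof of Lemma \ref{lem:dg1}}
Let $r_h=\frac12(1+2^{-h})$, $f_h=(v-\frac12(1-2^{-h}))_+$ and $V_h=\int_{Q_{r_h}}f_h^2$. Where $f_{h+1}>0$ we have $f_h>2^{-h-2}$. Hence
\[
f_{h+1}\le2^{h+2}f_h^2,\qquad |\{f_{h+1}>0\}\cap Q_{r_h}|\le4^{h+2}V_h .
\]
In \eqref{DG} take a cutoff $\zeta$ between $B_{r_{h+1}}$ and $B_{r_h}$, and average over $t_1\in(-r_h^2,-r_{h+1}^2)$. We get
\[
\sup_{-r_{h+1}^2<t<0}\int(f_{h+1}\zeta)^2+\int_{-r_{h+1}^2}^0\!\int|\nabla(f_{h+1}\zeta)|^2\le C4^hV_h .
\]
Put $a=2/(d+2)$. The parabolic embedding into $L^{2(d+2)/d}$ and H\"older's inequality give $V_{h+1}\le C16^hV_h^{1+a}$. If $CV_0^a\le16^{-1/a}$, then $V_h\le16^{-h/a}V_0$ by induction. Thus $(v-\frac12)_+=0$ in $Q_{1/2}$. \qed

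\subsection{Proof of Lemma \ref{lem:dg2}}
Let $a(t)$, $b(t)$ and $g(t)$ be the measures in $B_2$ of the sets $\{v(t)\ge\frac12\}$, $\{v(t)\le0\}$ and $\{0<v(t)<\frac12\}$. Let $a_1(t)$ be the measure of the first set in $B_1$. We must bound $\mathcal D=\int_{-2}^0g$ from below.

The $L^1$ Poincar\'e inequality for $\min\{v_+,\frac12\}$ gives $ab\le Cg^{1/2}\|\nabla v_+\|_{L^2(B_2)}$. Since $a(|B_2|-a)=ab+ag$, the first bound in \eqref{iv} implies
\begin{equation}\label{bad}
\int_{-2}^0\big(g+\min\{a,|B_2|-a\}\big)\,dt\le C\mathcal D^{1/2}.
\end{equation}
The second bound implies
\begin{equation}\label{nojump}
a_1(t)\le4\gamma_1\big(a(s)+g(s)+(t-s)^\vartheta\big)\qquad\text{for }s<t .
\end{equation}
Fix $\eta>0$ so small that $4\gamma_1(2\eta+(2\eta)^\vartheta)<|B_1|-\eta$ and $\eta(2+|B_1|)<\delta_1$. Call a time \emph{low} if $g\le\eta$ and $a\le\eta$, and \emph{high} if $g\le\eta$ and $a\ge|B_2|-\eta$. Suppose that $C\mathcal D^{1/2}<\eta^2$. By \eqref{bad}, the times of neither kind form a set of measure less than $\eta$.

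At a high time, $a_1\ge|B_1|-\eta$. So if $s$ is low, \eqref{nojump} shows that $(s,s+2\eta]$ contains no high time. If $s+2\eta\le0$, it follows that $(s+\eta,s+2\eta)$ contains a low time. By induction, no high time comes after a low one.

Now $b\le\eta$ at high times. If $(-2,-\tau)$ contains no low time, the first set in the lemma has measure at most $\eta(2+|B_1|)<\delta_1$. If it does contain one, then $(-\tau,0)$ contains no high time, and the same bound holds for the second set. Both cases contradict the hypothesis, so $\mathcal D\ge\eta^4/C^2$. \qed

\section{The chain rule and truncations}\label{app:chain}

\begin{lemma}\label{lem:chain}
Let $V\in L^2(0,T;H^1(\Omega;\RR^N))$ be bounded, with $\partial_t(\phi V)\in L^2(0,T;H^1(\Omega)')$. Then $V\in C([0,T];L^2)$, and for $G\in C^2(\RR^N)$ and Lipschitz $\psi(x)$
\[
\Big[\int_\Omega\phi\,G(V)\psi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\big\langle\partial_t(\phi V),\psi\,G'(V)\big\rangle\,dt .
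\]
\end{lemma}

\begin{proof}
The continuity in time is the standard property of the Gelfand triple built on $L^2(\phi\,dx)$. The identity holds for the time mollifications $V^h$, since $\phi$ does not depend on $t$. On compact subintervals of $(0,T)$, we have $\partial_t(\phi V^h)\to\partial_t(\phi V)$ in $L^2_t(H^1)'$ and $V^h\to V$ in $L^2_tH^1$. The $V^h$ are uniformly bounded, so also $\psi G'(V^h)\to\psi G'(V)$ in $L^2_tH^1$. Pass to the limit, and use continuity at the endpoints.
\end{proof}

To admit the truncations of Sections~\ref{sec:bounds} and \ref{sec:sc}, put
\[
H_\eta(p)=\pm\int_0^{(\pm(p-k))_+}\min\{\pi/\eta,1\}\,d\pi,\qquad \chi_\eta(p)=2\int_k^pH_\eta(\pi)\,d\pi .
\]
Then $H_\eta\in C^1$ and $\chi_\eta\in C^2$. As $\eta\to0$, we have $H_\eta\to\pm f$, $H_\eta'\to\mathbf 1_{\{f>0\}}$ and $\chi_\eta\to f^2$, pointwise and boundedly on $J$. The integrands in \eqref{ren} are dominated by $C(1+|\nabla m|^2)$, so the identity passes to the limit.

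The function $E$ built from $H_\eta$ is jointly $C^2$ in $(m,k)$. For the moving level in Theorem~\ref{thm:max}, apply Lemma~\ref{lem:chain} to $V=(m,k(t))$ before letting $\eta\to0$.

\end{document}
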